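\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\NR}{\mathcal{NR}}
\newcommand{\NRC}{\mathcal{NRC}}

\begin{document}

\title{A short construction of complete group topologies\\ with a prescribed von Neumann radical}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gabriyelyan proved that every countable torsion subgroup of an unbounded Abelian group is the von Neumann radical of some complete Hausdorff group topology. We give a short, self-contained proof that treats all unbounded groups at once and uses no structure theory. The construction extends to bounded groups and to uncountable subgroups. It shows that a subgroup which is the radical of a Hausdorff group topology is also the radical of a complete one.
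\end{abstract}

\section{Introduction}

All groups in this note are Abelian. A \emph{character} of $G$ is a homomorphism, continuous or not, from $G$ to $\T=\mathbb{R}/\Z$. The distance from $\theta\in\T$ to zero is $\|\theta\|$. The \emph{von Neumann radical} $\mathbf{n}(G,\tau)$ is the intersection of the kernels of the $\tau$-continuous characters. When it is all of $G$, the topology $\tau$ is \emph{minimally almost periodic} (MinAP).

For an integer $m$ put $mG=\{mg:g\in G\}$ and $G[m]=\{g\in G:mg=0\}$. If $mG=0$ for some $m\geqslant1$, then $G$ is \emph{bounded} and the least such $m$ is $\exp G$. Otherwise $G$ is \emph{unbounded}, and then $mG$ is infinite for every $m\geqslant1$. A bounded group is a direct sum of cyclic groups of prime power order \cite[Theorem 11.2]{Fuc}. Its \emph{leading Ulm--Kaplansky invariants} count, for each prime $p$ dividing $\exp G$, the summands of largest $p$-power order. A direct sum of countably infinitely many cyclic groups of order $N$ is written $\Z(N)^{(\omega)}$.

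For infinite $G$, let $\NR(G)$ be the set of radicals of non-discrete Hausdorff group topologies on $G$. Let $\NRC(G)$ be the set of radicals of those topologies that are also complete. The notation and the following problem are due to Gabriyelyan (see \cite{G1,G2}).

\begin{itemize}
\item[] \textbf{Question 1.} \emph{Which subgroups of $G$ lie in $\NR(G)$, and which in $\NRC(G)$?}
\end{itemize}

This contains Comfort's question \cite[Problem 521]{Com} whether each unbounded group has a Hausdorff MinAP group topology. Ajtai, Havas and Koml\'os \cite{AHK} showed that $\NR(G)$ always has a non-zero member. Zelenyuk and Protasov \cite{ZP1} showed the same for $\NRC(G)$ by means of $T$-sequences, that is, sequences converging to zero in some Hausdorff group topology. The main theorem of \cite{G1} goes much further.

\begin{itemize}
\item[] \textbf{Theorem A.} \cite[Theorem 1]{G1} \emph{If $G$ is unbounded, then $\NRC(G)$ contains all countable torsion subgroups of $G$.}
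\end{itemize}

Here and below, countable sets may be finite. The proof in \cite{G1} separates five algebraic cases and verifies four explicit $T$-sequences, on groups built from $\Z$, from $\Z(p^\infty)$ and from direct sums of cyclic groups. Completeness is taken from \cite[Theorem 2.3.11]{ZP2}. Gabriyelyan removed the torsion hypothesis in \cite{G2}, again by reduction to special groups; see also \cite{G3,G4}.

Two later approaches do not address completeness. Melleray and Tsankov \cite[Theorem 6.4]{MT} proved that a generic invariant metric on a countable unbounded group is extremely amenable, and hence MinAP. Dikranjan and Shakhmatov \cite{DS} answered Comfort's question and determined $\NR(G)$ for all $G$, using dense embeddings into Hartman--Mycielski groups. For bounded radicals they rely on Gabriyelyan's theorems.

Our purpose is to prove Theorem A by a single elementary construction. Torsion plays no role in it, so we obtain the form stated in \cite{G2}.

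\begin{theorem}\label{t1}
Let $H$ be a countable subgroup of an unbounded group $G$. Then $H=\mathbf{n}(G,\tau)$ for some non-discrete complete Hausdorff group topology $\tau$ on $G$.
\end{theorem}

The only outside fact used in the proof is the standard consequence of the divisibility of $\T$: if $S$ is a subgroup of $G$ and $g\notin S$, then some character vanishes on $S$ but not at $g$.

Continued transfinitely, the same construction answers Question 1 in full.

\begin{theorem}\label{t2}
For any subgroup $H$ of an infinite group $G$, these conditions are equivalent:
\begin{enumerate}
\item[(1)] $mH=0$ for every integer $m$ such that $mG$ is finite;
\item[(2)] $H\in\NRC(G)$;
\item[(3)] $H\in\NR(G)$.
\end{enumerate}
\end{theorem}

The equivalence of (1) and (3) is a restatement of \cite[Theorem 4.11]{DS}. Completeness for uncountable $H$ appears to be new. Condition (1) always holds for unbounded $G$, which gives the first corollary. The second contains Theorems 2 and 3 of \cite{G1}.

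\begin{corollary}\label{c1}
Every unbounded group has a complete Hausdorff MinAP group topology.
\end{corollary}

\begin{corollary}\label{c2}
Let $G$ be infinite and bounded. Then $\NR(G)=\NRC(G)$ consists of the subgroups $H$ for which $\Z(\exp H)^{(\omega)}$ embeds in $G$. It contains $G$ itself exactly when no leading Ulm--Kaplansky invariant of $G$ is finite.
\end{corollary}

All our topologies come from one proposition. For $F\subseteq G$, let $|x|_F$ be the least number of terms from $F\cup(-F)$ with sum $x$. Thus $|0|_F=0$, and $|x|_F=\infty$ outside the subgroup generated by $F$. Call a sequence $F_1,F_2,\dots$ of subsets of $G$ \emph{separated} if, for every $N$, a relation
\[
x_1+\dots+x_N=0\qquad\text{with } |x_n|_{F_n}\leqslant n \text{ for all } n
\]
forces $x_1=\dots=x_N=0$.

\begin{proposition}\label{p1}
Let $(F_n)$ be a separated sequence of non-empty subsets of $G$. Then $G$ has a complete Hausdorff group topology such that
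\begin{enumerate}
\item[(i)] each neighbourhood of zero contains $F_n$ for all large $n$;
\item[(ii)] a character $\chi$ is continuous if and only if $\delta_n(\chi):=\sup_{x\in F_n}\|\chi(x)\|\to0$.
\end{enumerate}
\end{proposition}

Several ingredients have precedents. The topology is defined by weighted word lengths in the manner of Graev \cite{Gra}, and Proposition \ref{p1} takes the place of the Zelenyuk--Protasov theorems on $T$-sequences. To put an element $h$ into the radical, we make many elements small, together with $h$ plus their sum. This idea comes from \cite[Example 5]{ZP1}, \cite{Luk} and \cite{G1}; the closest model is \cite[Lemma 5]{G1}, which uses all multiples of independent elements of finite order. Here we use only the first $n$ multiples of $n$ elements, and exclude only relations with small coefficients. Such elements exist in every unbounded group, and this is what removes the case analysis. The fact that finitely many multiples of an element can be kept outside a finite set is also used by Doucha \cite[Section 1]{Dou}.

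\section{The proofs}

Theorem \ref{t1} is proved in three steps.

\textbf{1. The topology.} We prove Proposition \ref{p1}. Separation provides coordinates near zero, and limits are found coordinate by coordinate.

\textbf{2. The small sets.} For $h,a_1,\dots,a_n\in G$, we call
\[
B=\{ja_i:1\leqslant i,j\leqslant n\}\cup\{h+a_1+\dots+a_n\}
\]
the \emph{$n$-block over $h$} formed from $a_1,\dots,a_n$. A character that is small on $B$ is small at $h$ (Lemma \ref{l1}).

\textbf{3. The radical.} We choose a separated sequence of blocks over the elements of $H$, on which enough characters of $G/H$ become small (Lemma \ref{l2}).

\begin{proof}[\bf Proof of Proposition \ref{p1}]
Write $|x|_n$ for $|x|_{F_n}$. A \emph{weight} is a real sequence $w=(w_n)$ with $w_n\geqslant3/n$ and $w_n\to0$. Let $U_w$ be the set of finite sums $\sum x_n$ with $\sum w_n|x_n|_n\leqslant1$. These sets are symmetric and contain zero. Since $U_{2w}+U_{2w}\subseteq U_w$ and $U_{w+w'}\subseteq U_w\cap U_{w'}$, they form a base at zero of a group topology.

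We have $F_n\subseteq U_w$ as soon as $w_n\leqslant1$. This gives (i), and hence the necessity in (ii). Conversely, let $\delta_n(\chi)\to0$ and $\varepsilon>0$. Then $w_n=3/n+\delta_n(\chi)/\varepsilon$ is a weight, and $\|\chi\|\leqslant\varepsilon$ on $U_w$. So $\chi$ is continuous.

Let $U$ be the neighbourhood given by the weight $(3/n)$. Write each $x\in U$ as a finite sum $\sum x_n$ with $|x_n|_n\leqslant n/3$. For $x,y\in U$ and any weight $w$,
\begin{equation}\label{e1}
x-y\in U_w\quad\Longleftrightarrow\quad\sum_n w_n|x_n-y_n|_n\leqslant1 .
\end{equation}
Indeed, if $x-y=\sum u_n$ with $\sum w_n|u_n|_n\leqslant1$, then $|x_n-y_n-u_n|_n\leqslant n$, so $u_n=x_n-y_n$ by separation. The converse is clear. In particular, $x-y\in U_w$ and $w_n>1$ imply $x_n=y_n$. For each $n$ some weight has $w_n>1$. Hence $\bigcap_w U_w=\{0\}$, and the topology is Hausdorff.

Let $(x^\alpha)$ be a Cauchy net. After passing to a tail and translating, we may assume that it lies in $U$. By the last paragraph, each coordinate $x^\alpha_n$ is eventually equal to some $z_n$. Letting $y$ run along the net in each partial sum in (\ref{e1}), we get, for every weight $w$,
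\begin{equation}\label{e2}
\sum_n w_n|x^\alpha_n-z_n|_n\leqslant1\quad\text{for all large }\alpha .
\end{equation}
Each $x^\alpha$ has finitely many non-zero coordinates, so $\sum_{z_n\ne0}w_n<\infty$ for every weight. If $z_n\neq0$ at infinitely many indices $n_1<n_2<\cdots$, this would fail for the weight with $w_{n_k}=3/k$ and $w_n=3/n$ elsewhere. Thus $z=\sum z_n$ is a finite sum, and $x^\alpha\to z$ by (\ref{e2}).
\end{proof}

\begin{lemma}\label{l1}
Let $B$ be the $n$-block over $h$ formed from $a_1,\dots,a_n$.
\begin{enumerate}
\item[(a)] If a character satisfies $\|\chi\|\leqslant\delta<1/4$ on $B$, then $\|\chi(h)\|\leqslant2\delta$.
\item[(b)] If $|x|_B\leqslant n$, then $x=th+\sum c_ia_i$ for some integers with $|c_i|\leqslant n^2$ and $t\in\{0,c_1,\dots,c_n\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Represent $\chi(a_i)$ by a real number $\theta$ with $|\theta|\leqslant\delta$. If $j<n$ and $|j\theta|\leqslant\delta$, then $|(j+1)\theta|<1/2$, so $|(j+1)\theta|=\|\chi((j+1)a_i)\|\leqslant\delta$. By induction $|n\theta|\leqslant\delta$. Thus $\|\chi(a_i)\|\leqslant\delta/n$ for each $i$, and $\|\chi(h)\|\leqslant\delta+n\cdot\delta/n$.

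(b) Write $x$ as a sum of at most $n$ terms of the forms $\pm ja_i$ and $\pm(h+a_1+\dots+a_n)$, and collect coefficients. Each term contributes at most $n$ to $|c_i|$. If $t\ne0$, there are fewer than $n$ terms of the first form. Some index $i$ then occurs in none of them, and $c_i=t$.
\end{proof}

\begin{lemma}\label{l2}
Let $K$ be an unbounded group, $D\subseteq K$ a finite set, and $\chi_1,\dots,\chi_n$ characters of $K$. Then the set
\[
V=\{a\in K:\|\chi_m(a)\|\leqslant n^{-2}\text{ for }m=1,\dots,n\}
\]
contains elements $a_1,\dots,a_n$ such that $\sum c_ia_i\in D$, with integers $|c_i|\leqslant n^2$, implies that all $c_i=0$.
\end{lemma}

\begin{proof}
Cut $\T^n$ into finitely many cubes of side $n^{-2}$. Two elements of $K$ that $(\chi_1,\dots,\chi_n)$ maps into the same cube differ by an element of $V$. So finitely many translates of $V$ cover $K$. Put $M=(n^2)!$. Since $MK$ is infinite, so is $\{Ma:a\in V\}$.

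Given a finite set $E\subseteq K$, we can therefore pick $a\in V$ with $Ma\neq (M/c)y$ for all $y\in E$ and $0<|c|\leqslant n^2$. Then $ca\notin E$ for all these $c$. Choose $a_1,\dots,a_n$ in turn in this way, using for $a_i$ the set
\[
E_i=D+\Bigl\{\sum_{l<i}c_la_l:|c_l|\leqslant n^2\Bigr\}.
\]
If $\sum c_ia_i\in D$ had a last non-zero coefficient $c_i$, then $c_ia_i$ would lie in $E_i$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t1}]
Adjoin to $H$ one element outside $G[m]$ for each $m\geqslant1$. This generates a countable unbounded subgroup $K$. Let $h_1,h_2,\dots$ list the elements of $H$, each infinitely often. Choose characters $\chi_1,\chi_2,\dots$ of $G$ that vanish on $H$ and have no common zero in $K\setminus H$.

We define $n$-blocks $B_n\subseteq K$ recursively. Given $B_1,\dots,B_{n-1}$, apply Lemma \ref{l2} to $\chi_1,\dots,\chi_n$ and the finite symmetric set
\[
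D=\{x_1+\dots+x_{n-1}+th_n:\ |x_m|_{B_m}\leqslant m\text{ for }m<n,\ |t|\leqslant n^2\}.
\]
Let $B_n$ be the block over $h_n$ formed from the resulting $a_1,\dots,a_n$. It contains a non-zero element, namely $a_1$, because $0\in D$.

The sequence $(B_n)$ is separated. Indeed, let $x_1+\dots+x_n=0$ with $|x_m|_{B_m}\leqslant m$, and write $x_n=th_n+\sum c_ia_i$ as in Lemma \ref{l1}(b). Then $\sum c_ia_i\in D$, so all $c_i=0$. Hence $t=0$ and $x_n=0$. By induction all $x_m=0$.

Let $\tau$ be the complete Hausdorff topology of Proposition \ref{p1} for $F_n=B_n$. It is non-discrete by (i). If $\chi$ is continuous, then $\chi(h_n)\to0$ by (ii) and Lemma \ref{l1}(a). Since every element of $H$ recurs infinitely often, $\chi$ vanishes on $H$.

On the other hand, $\delta_n(\chi_m)\leqslant n\cdot n^{-2}$ for $n\geqslant m$, so each $\chi_m$ is continuous by (ii). So is each character that vanishes on $K$. Together these characters have no common zero outside $H$. Therefore $\mathbf{n}(G,\tau)=H$.
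\end{proof}

Theorem A is now proved. For Theorem \ref{t2} we need two more lemmas. The first rests on B.~H.~Neumann's lemma \cite{Neu}: a group is never the union of finitely many cosets of subgroups of infinite index.

\begin{lemma}\label{l3}
Let $K$ be a group such that $cK$ is zero or infinite for each integer $c$. Then Lemma \ref{l2} holds for $K$, with the conclusion $c_iK=0$ in place of $c_i=0$.
\end{lemma}

\begin{proof}
If $E$ is finite and $cK\ne0$, then $\{a\in K:ca\in E\}$ is a finite union of cosets of $K[c]$, which has infinite index. As before, finitely many translates of $V$ cover $K$. By Neumann's lemma, finitely many such cosets cannot cover $V$. So we can choose $a_1,\dots,a_n\in V$ in turn with $ca_i\notin E_i$ whenever $|c|\leqslant n^2$ and $cK\neq0$. If $\sum c_ia_i\in D$ had a last coefficient with $c_iK\neq0$, then $c_ia_i$ would lie in $E_i$.
\end{proof}

For $\kappa=\omega$, the integer $e$ constructed in the next lemma is the essential order of Givens and Kunen \cite{GK}, as used in \cite{DS}.

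\begin{lemma}\label{l4}
Let $S$ be a group and $\kappa$ an infinite cardinal. There is an integer $e\geqslant0$ such that $|eS|<\kappa$ and, for each integer $c$, the group $c(S[e])$ is zero or has cardinality at least $\kappa$.
\end{lemma}

\begin{proof}
The integers $c$ with $|cS|<\kappa$ form a subgroup $e\Z$. If $c\in e\Z$, then $c(S[e])=0$. Otherwise $|cS|\geqslant\kappa$, while the index of $c(S[e])$ in $cS$ is at most $|S/S[e]|=|eS|<\kappa$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t2}]
Clearly (2) implies (3). That (3) implies (1) is an argument of Remus (see \cite{Com}). If $mG$ is finite, then in any Hausdorff group topology $G[m]$ is closed and of finite index, hence open. The characters vanishing on it are continuous, so it contains the radical.

Now assume (1). Suppose that $H$ is uncountable, and apply Lemma \ref{l4} with $S=H$ and $\kappa=|H|$. Then $H=H'+H[e]$, where $H'$ is generated by coset representatives of $H[e]$ and $|H'|<|H|=|H[e]|$. If $H'$ is uncountable, treat it in the same way. Cardinals cannot decrease forever, so in all cases
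\[
H=H_0+K_1+\dots+K_r\qquad(r\geqslant0),
\]
where $H_0$ is countable, $\omega<|K_1|<\dots<|K_r|$, and each group $cK_s$ is zero or has cardinality $|K_s|$.

\emph{Blocks over $H_0$.} Apply Lemma \ref{l4} with $S=G$ and $\kappa=\omega$. The resulting subgroup $G[e]$ has finite index, so it is infinite, and it contains $H$ by (1). Choose a countable subgroup $K$ with $H_0\subseteq K\subseteq G[e]$ such that $cK$ is infinite whenever $c(G[e])$ is. Then $K$ is infinite, and each $cK$ is zero or infinite.

Let $(h_n)$ list each element of $H_0$ infinitely often. Choose characters $\chi_m$ of $G$ that vanish on all of $H$ and have no common zero in $K\setminus H$. Construct blocks $B_n\subseteq K$ as in the proof of Theorem \ref{t1}, using Lemma \ref{l3} in place of Lemma \ref{l2}. Each contains a non-zero element, as $K\ne0$. In the proof of separation we now get $c_iK=0$ for all $i$. Hence $tK=0$, and again $x_n=0$. So $(B_n)$ is separated.

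\emph{Blocks over the $K_s$.} For $s=1,\dots,r$ in turn, well-order the pairs $(h,n)$ with $h\in K_s$ and $n\geqslant1$ so that each has fewer than $|K_s|$ predecessors. At the pair $(h,n)$, let $L$ be the subgroup generated by $h$ and all blocks constructed so far, including all the $B_m$. Then $|L|<|K_s|$. So the quotient $\bar K=K_s/(K_s\cap L)$ has $c\bar K$ infinite whenever $cK_s\neq0$.

Apply Lemma \ref{l3} to $\bar K$ with $D=\{0\}$ and zero characters, and lift the result to $a_1,\dots,a_n\in K_s$. Then $\sum c_ia_i\in L$ with $|c_i|\leqslant n^2$ implies $c_iK_s=0$ for all $i$. Let $B$ be the block over $h$ formed from these elements. Since $h\in L\cap K_s$, Lemma \ref{l1}(b) gives
\begin{equation}\label{e3}
x\in L\ \text{ and }\ |x|_B\leqslant n\quad\Longrightarrow\quad x=0 .
\end{equation}

\emph{The topology.} Let $F_n$ be the union of all the $n$-blocks constructed. Suppose that $\sum x_n=0$ with $|x_n|_{F_n}\leqslant n$. Split each $x_n$ into a finite sum of elements $x_B$, indexed by distinct $n$-blocks $B$, with $|x_B|_B\leqslant n$. If some $x_B\neq0$, take the last such $B$ in the order of construction. By (\ref{e3}) it is one of the $B_n$. Then so are all earlier blocks, which contradicts the separation of $(B_n)$. Thus $(F_n)$ is separated, and Proposition \ref{p1} gives a non-discrete complete Hausdorff group topology $\tau$.

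\emph{The radical.} Over each element of $H_0\cup K_1\cup\dots\cup K_r$ there are $n$-blocks with $n$ arbitrarily large. By (ii) and Lemma \ref{l1}(a), all continuous characters vanish on $H$. Since $F_n\subseteq B_n\cup H$, the characters $\chi_m$ are continuous, and so are those vanishing on $K+H$. A common zero of the latter has the form $k+h$ with $k\in K$ and $h\in H$. If all $\chi_m$ vanish there too, then $k\in H$. So $\mathbf{n}(G,\tau)=H$, which proves (2).
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{c2}]
Write $G$ as a direct sum of cyclic groups of prime power order. Let $e$ be the least common multiple of the orders that occur infinitely often. Then $eG$ is finite and $\Z(e)^{(\omega)}$ embeds in $G$. Put $N=\exp H$. Condition (1) of Theorem \ref{t2} implies $N\mid e$, which implies that $\Z(N)^{(\omega)}$ embeds in $G$. This in turn implies (1), because $m\Z(N)^{(\omega)}$ is finite only when $N\mid m$. For $H=G$, the condition $N\mid e$ says that, for each prime dividing $N$, the largest order occurs infinitely often.
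\end{proof}

\end{document}
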